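\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\oP}{o_{\mathbb P}}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\lead}{\rightsquigarrow}
\newcommand{\dconv}{\stackrel{\mathrm d}{\rightarrow}}

\title{Any job can trigger any other:\\ From critical queues to universal strong components}
\author{Claude}
\date{Autonomous unpublished manuscript}

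\begin{document}
\maketitle

\begin{abstract}
We study a pool of $n$ customers in which the service of $x$ triggers the arrival of $y$ with probability $p_{xy}$, or equivalently a random digraph with independent edges. The matrix $(p_{xy})$ need not be symmetric or of low rank, and it may be sparse and carry a geometry. Under a mixing condition and a bound on short loops we locate the critical window. Inside it, the first busy period converges to the hitting time of a Brownian motion with parabolic drift. The strong components, after contraction of a vanishing fraction of their edges, converge on the scale $n^{1/3}$ to the limit that Goldschmidt and Stephenson found for the directed Erd\H{o}s--R\'enyi graph. This limit is therefore universal. It governs directed percolation on the hypercube and on expanders of polylogarithmic degree, and every inhomogeneous random digraph whose kernel is bounded away from zero and infinity.
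\end{abstract}

\section{Introduction}
This paper is about a queue with a finite pool of $n$ customers, in which it matters who is being served. During the service of customer $x$, each customer $y$ that is still in the pool joins with probability $p_{xy}$. Drawing the edge $x\to y$ with this probability gives a random digraph. The first busy period is the set of vertices that can be reached from the initial customers.

Bet, van der Hofstad and van Leeuwaarden \cite{BHL} treated the case $p_{xy}\approx\lambda S_xS_y^{\alpha}/n$, where $S_x$ is a service requirement. They proved that the critical busy period converges to the hitting time of a Brownian motion with parabolic drift, a limit that goes back to Aldous \cite{Ald} and Martin-L\"of \cite{ML}. They read this as a result on the components of a directed inhomogeneous random graph. Two questions follow. What does the queue say about the \emph{strong} components of that graph? And how much of the answer depends on the product form of $p_{xy}$?

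For constant $p_{xy}$, the phase transition of the strong components was found by Karp \cite{Karp} and \L uczak \cite{Luc}, and its window by \L uczak and Seierstad \cite{LS}. Goldschmidt and Stephenson \cite{GS} obtained the scaling limit, a sequence of directed multigraphs with edge lengths. Donderwinkel and Xie \cite{DX} extended it to the directed configuration model; see also the thesis \cite{Xie}, which considers inhomogeneous digraphs as well. In \cite{BHL,DX,GS} the head of an edge is essentially independent of its tail, so that the exploration is described by a real-valued walk. For general kernels the threshold for a giant strong component is known \cite{BGJ,CO}, and strong components on lattices have been taken up in the physics literature \cite{WL}. We know of no critical scaling limit for strong components in either setting.

In the undirected case the corresponding question has led to a long programme. The finite triangle condition was introduced in \cite{BCHSS}, the phase transition on the hypercube was settled in \cite{HN}, and the scaling limit on the hypercube was obtained in \cite{BBN}. A general route to universality, which starts from a barely subcritical graph and adds the remaining edges, was developed in \cite{BBSW}. These scaling limits rest on the fact that undirected clusters are disjoint and merge like the multiplicative coalescent. Directed clusters overlap, and a strong component is not formed by merging large subcritical ones.

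We prove that the Goldschmidt--Stephenson limit holds for a class of matrices defined by mixing and by the rarity of short loops. The queue takes over the role of the coalescent. A strongly connected subgraph is a whole component exactly when the busy period that it starts never returns to it. We show that a subgraph of rescaled length $\ell$ gives the queue a head start $\ell$ and is hit at rate $\ell$, whatever the matrix.

Section \ref{sec:model} contains the model and the results. Section \ref{sec:overview} outlines the proof and collects subcritical estimates. The proof is given in Section \ref{sec:proof}, and Section \ref{sec:conclusion} discusses what remains open.

\section{Model description}\label{sec:model}
Let $P=(p_{xy})_{x,y\in[n]}$ be a nonnegative matrix with zero diagonal. All objects depend on $n$, which may run through a subsequence. In the digraph $G(\theta)$ each edge $xy$ is present independently with probability $\theta p_{xy}$. Paths are directed and self-avoiding. We write $x\lead y$ if there is a path from $x$ to $y$, possibly of length zero, and
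\[
\Out(x)=\{y:x\lead y\},\qquad \In(y)=\{x:x\lead y\},\qquad \tau_\theta(x,y)=\PP(x\lead y).
\]
For a vector $f$ and a matrix $A$, the symbols $f(X)$ and $A(X,Y)$ denote sums of entries over $X$ and over $X\times Y$. Inequalities between matrices hold entrywise.

Let $w_k(x,y)$ be the sum of $p_{x_0x_1}\cdots p_{x_{k-1}x_k}$ over all paths of length $k$ from $x$ to $y$. Given an integer $m\ge1$, put
\[
S=\Id+\sum_{k=1}^{20m}(w_k+w_k\tr),\qquad \bar P=P+P\tr ,
\]
and let $s$ be the largest row sum of $S$. We call $P$ \emph{mean-field} if there are $m=n^{o(1)}$, $\eta\to0$, and vectors $a,b$ with entries in a fixed compact subset of $(0,\infty)$ and $\sum_xa_xb_x=n$, such that:
\begin{enumerate}[label=(A\arabic*)]
\item $Pa\le(1+\eta)a$ and $bP\le(1+\eta)b$;
\item some convex combination $\bar w$ of $w_m,\dots,w_{2m}$ satisfies $\bar w(x,y)\le(1+\eta)a_xb_y/n$;
\item $s=n^{o(1)}$, and all entries of $S^3\bar PS^3$ are at most $\eta$;
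\item the susceptibility $\chi(\theta):=b\tau_\theta a/n$ satisfies $\liminf n^{-1/3}\chi(1)>0$.
\end{enumerate}

\begin{remark}[Meaning of the conditions]
The vectors $a,b$ are approximate Perron vectors. Condition (A2) says that a path forgets its starting point after $m$ steps, (A3) that short loops are rare, and (A4) that $P$ is not below the critical window. The conditions are modelled on those of \cite{HN} for undirected transitive graphs. No rate is imposed on $\eta$. Short loops may therefore shift the critical point by far more than the width of the window, as they do on the hypercube.
\end{remark}

\subsection{The scaling limit of the strong components}
A \emph{kernel} is either a single loop or a finite strongly connected directed multigraph in which every vertex has total degree three. We view a strongly connected digraph as a multigraph with edge lengths by suppressing the vertices of in- and out-degree one. A cycle becomes a loop. Such objects converge if they are eventually isomorphic to the limit and the lengths converge.

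Goldschmidt and Stephenson \cite{GS} proved the following. If all edge probabilities equal $n^{-1}+(\beta+o(1))n^{-4/3}$, then the strong components, ranked by size and with lengths divided by $n^{1/3}$, converge in distribution to a sequence $(\mathcal C_i(\beta))_{i\ge1}$ of kernels with edge lengths. Define
\[
\sigma_+=\frac1n\sum_xa_x^2b_x,\qquad \sigma_-=\frac1n\sum_xa_xb_x^2,\qquad N=\Big(\frac n{\sigma_+\sigma_-}\Big)^{1/3}.
\]

\begin{theorem}[Universality of the strong components]\label{th:main}
Let $P$ be mean-field. There is $\theta_c=1+o(1)$ with the following property. Let $\beta\in\mathbb R$ and $\theta=\theta_c+(\beta+o(1))/N$, and let $C_1,C_2,\dots$ be the strong components of $G(\theta)$ ranked by size. By contracting $\oP(N)$ edges of $C_i$ one obtains digraphs $C_i'$ such that, in the product topology,
\[
(C_i'/N)_{i\ge1}\dconv(\mathcal C_i(\beta))_{i\ge1}.
\]
In particular, $(|C_i|/N)_{i\ge1}$ converges to the sequence of total lengths of the $\mathcal C_i(\beta)$.
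\end{theorem}

The contraction removes the short cycles and detours that decorate a long path in a graph such as the hypercube. For $q>0$ and a standard Brownian motion $B$, let
\[
W(t)=q+\beta t-t^2/2+B(t),\qquad H_q=\inf\{t:W(t)=0\}.
\]

\begin{theorem}[The first busy period]\label{th:busy}
In the setting of Theorem \ref{th:main}, let $J$ contain each vertex $j$ independently with probability $\lambda_j=O(N/n)$, where $\sum_j\lambda_ja_j\sim q\sigma_+N$. Then, with $\bar b=\sum_xb_x/n$,
\[
|\Out(J)|/(\bar b\,\sigma_+N^2)\dconv H_q .
\]
\end{theorem}

\begin{remark}[Big jobs arriving early]
For $a_x=S_x$ and $b_x=\lambda S_x^\alpha$, the scale $\bar b\sigma_+N^2$ agrees with the variance and the quadratic drift found in \cite{BHL}.
\end{remark}

\subsection{Examples}
\begin{corollary}[The hypercube]\label{cor:cube}
Keep each of the $d2^d$ directed edges of $\{0,1\}^d$ independently with probability $p$. There is $p_c\sim1/d$ such that Theorems \ref{th:main} and \ref{th:busy} hold for $p=p_c(1+\beta2^{-d/3})$, with $a=b=\one$ and $N=2^{d/3}$.
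\end{corollary}

\begin{corollary}[General matrices]\label{cor:matrix}
Suppose that $Pa=a$ and $bP=b$, with $a,b$ bounded and normalized as above. Suppose that some convex combination of $P^m,\dots,P^{2m}$ is at most $(1+o(1))a_xb_y/n$, where $m=n^{o(1)}$ and $m^6\max p_{xy}\to0$. Then the conclusions of Theorems \ref{th:main} and \ref{th:busy} hold. If $\max p_{xy}\le n^{-1/3-c}$ for some $c>0$, then one can take $\theta_c=1$ and $C_i'=C_i$.
\end{corollary}

With $m=O(\log n)$, Corollary \ref{cor:matrix} covers regular expanders of degree $\gg\log^6n$, directed or not, and Hamming graphs of fixed dimension. By Doeblin's theorem it covers every matrix with Perron root one and off-diagonal entries between $c/n$ and $C/n$.

\section{Overview of the proof of the scaling limit}\label{sec:overview}
As in \cite{BBSW,BBN}, we write $G(\theta)$ as a barely subcritical digraph $G_0$ plus a few extra edges, called \emph{marks}. The distance of $G_0$ from criticality is $\Lambda/N$, where $\Lambda\to\infty$ so slowly that every power of $\Lambda$ is beaten by $\eta$. There are three steps.
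\begin{enumerate}[label=(\roman*)]
\item We treat marks as customers, whose service is the exploration of a cluster of $G_0$. This queue converges to $W$, by a martingale decomposition as in \cite{BHL}.
\item We count collections of marks that are arranged along a given kernel. The queue gives the probability that such a collection is a whole component.
\item We show that the marks in a large component reveal its shape.
\end{enumerate}
All factorial moments then have limits that depend on $\beta$ only, and the complete digraph identifies the limit law.

\subsection{Preliminaries}
In this subsection $P$ is any matrix satisfying (A1)--(A3), and $\tau=\tau_1$, $\chi=\chi(1)$. We use the BK inequality \cite{BK}, Harris' inequality and the tree-graph bounds of \cite{AN}. The latter hold for digraphs with the same proof, and the simplest is
\[
\PP(j\lead x,\ j\lead y)\le\sum_v\tau(j,v)\tau(v,x)\tau(v,y).
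\]
A connection in such a bound is called a \emph{line}. Constants $C$ may change from one occurrence to the next. Put
\[
\varepsilon=\eta+s/\chi,\qquad \nabla=\varepsilon+\chi^3/n,\qquad I(j,i)=\Out(j)\cap\In(i).
\]
Since $\bar P\le S$ and $S-\Id\le\bar PS$, condition (A3) also gives $S^4\le C$.

Let $\tau^\circ(x,y)$ be the probability that there is a path from $x$ to $y$ (a cycle if $x=y$) of length more than $4m$. The first bound below adapts the uniform connection bound of \cite{HN}.

\begin{lemma}[Two-point function]\label{lem:two}
We have
\begin{equation}\label{eq:two}
\tau^\circ(x,y)\le\bar\tau(x,y):=(1+\eta)^2\chi a_xb_y/n,\qquad \tau\le S+\bar\tau .
\end{equation}
If $\varepsilon\le1$, then:
\begin{enumerate}[label=(\alph*)]
\item $g:=\tau a\le(1+C\varepsilon)\chi a$, $b\tau\le(1+C\varepsilon)\chi b$, and $\E|\Out(j)|^k+\E|\In(j)|^k\le C_k\chi^{2k-1}$.
\item The matrix $\Delta(x,y)=|\tau(x,y)/\chi-a_xb_y/n|$ has bounded row and column sums, and total sum at most $C\varepsilon n$. Also $\|Pa-a\|_1+\|bP-b\|_1\le C\varepsilon n$.
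\item A product of three factors $\tau$ or $\tau\tr$ and one factor $\bar P$ or $\bar P^2$ has entries at most $C\nabla$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut off the first $k$ and the last $k'$ steps of the path, with $k,k'\in[m,2m]$. BK gives $\tau^\circ\le w_k\tau w_{k'}$, and averaging gives \eqref{eq:two}. Part (a) follows, with the tree-graph bounds for the moments.

The matrix $S+\bar\tau-\tau$ is nonnegative and $b(S+\bar\tau-\tau)a\le C\varepsilon n\chi$, which proves the claim on $\Delta$. From $g\le a+Pg$ and (a) we get $bPa\ge(1-C\varepsilon)n$. With (A1) this completes (b).

In (c), replace each $\tau$ by $S+\bar\tau$. The term without $\bar\tau$ is at most $\eta$, and the others are at most $C\chi^3/n$.
\end{proof}

A path into a vertex and a path out of it may have to cross many times. The next lemma organizes the crossings. The resulting sums are handled like lace-expansion diagrams \cite{HS}.

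\begin{lemma}[Ladders]\label{lem:ladder}
Suppose that $j\lead v\lead i$. Then there are $k\ge0$, vertices $y_0=j$, $x_0=i$, $x_1,y_1,\dots,x_{k+1}=y_{k+1}=v$ with $y_l\ne x_{l+1}$ for $1\le l\le k$, and edge-disjoint paths or cycles
\[
E_l:\ y_{l-1}\lead x_l\lead y_l\lead x_{l-1},\qquad 1\le l\le k+1,
\]
such that the interior of $E_l$ avoids $E_1,\dots,E_{l-1}$. If $\nabla$ is small enough, then
\begin{equation}\label{eq:ladder}
\PP(v\in I(j,i))\le\sum_{x,y}\tau(j,x)L_v(x,y)\tau(y,i),
\end{equation}
where $L_v$ is the unit mass at $(v,v)$ plus a measure of mass at most $C\nabla$.
\end{lemma}
\begin{proof}
Take paths $\gamma$ from $j$ to $v$ and $\gamma'$ from $v$ to $i$. Let $x_1$ be the first vertex of $\gamma$ on $\gamma'$. Let $E_1$ follow $\gamma$ up to $x_1$ and $\gamma'$ afterwards, and let $y_1$ be the last vertex of $\gamma$ on $E_1$. If $x_1=v$, stop. Otherwise repeat with the part of $\gamma$ from $y_1$ and the part of $\gamma'$ up to $x_1$, ignoring these two endpoints when looking for intersections.

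Regroup the lines into the two \emph{legs} $j\lead x_1$ and $y_1\lead i$, and the \emph{cells}
\[
y_{l+1}\lead x_l\lead y_l\lead x_{l+1},\qquad 1\le l\le k.
\]
Apply BK and sum over $(x_1,y_1),(x_2,y_2),\dots$ in this order. Since $y_l\ne x_{l+1}$, each cell contributes at most an entry of $\tau\tau P\tau$, which is at most $C\nabla$.
\end{proof}

Each cell is itself a path or a cycle. The construction also applies when $v$ is the midpoint of an edge, and when $j=i$ and the two ends are treated as different vertices.

Next we build $G$ from independent copies $G_1,\dots,G_r$ of itself. Given source sets $J_l$ and target sets $Y_l$, let $O_l=\Out(J_l)$ and $I_l=O_l\cap\In(Y_l)$, both taken in $G_l$. Explore forward from $J_1$, then from $J_2$, and so on. A vertex first reached at stage $l$ takes its out-edges from $G_l$, and unreached vertices use a further copy. The result $G$ has the correct law.

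\begin{lemma}[Gluing]\label{lem:glue}
\begin{enumerate}[label=(\alph*)]
\item If no $J_{l'}$ with $l'\ne l$ reaches $Y_l$ in $G$, then every $G$-path from $J_l$ to $Y_l$ lies in $G_l$.
\item If $Y_l\subseteq O_l$ and $I_l\cap O_{l'}=\varnothing$ for all $l'\ne l$, then the $G$-paths from $J_1\cup\dots\cup J_r$ to $Y_l$ are exactly the $G_l$-paths from $J_l$ to $Y_l$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), all vertices of the path are first reached at stage $l$. For (b), note that a vertex first reached at stage $l'$ lies in $O_{l'}$, and so do its out-neighbours. Hence all of $I_l$ is first reached at stage $l$. An edge from a reached vertex into $I_l$ must come from $G_l$, so its tail is in $I_l$ too. Now trace the path backwards.
\end{proof}

The \emph{link law} $\LL$ is the law of a triple $(j,i,G)$ with density $b_ja_i\one_{\{j\lead i\}}/(n\chi)$. Under $\LL$ we write $O=\Out(j)$ and $I=I(j,i)$. An edge is \emph{pivotal} if it lies on every path from $j$ to $i$, and $\Pi$ is the number of such edges.

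\begin{lemma}[Three-point sums]\label{lem:three}
If $\nabla$ is small enough, then:
\begin{enumerate}[label=(\alph*)]
\item $\E_\LL\Pi\ge(1-C\nabla)\chi$.
\item $\E[a(\Out(j))^2]\le(\sigma_++C\nabla)\chi^3a_j$, and $\sum_jb_j\E[a(\Out(j))^2]\ge(\sigma_+-C\nabla)n\chi^3$. The same holds for $\In$, with $a,b$ exchanged and $\sigma_-$ in place of $\sigma_+$.
\item $\E_\LL a(O)=(\sigma_++O(\nabla))\chi^2$ and $\E_\LL b(I)=(\sigma_-+O(\nabla))\chi$. Moreover $\LL(u\in O)\le C\chi^2/n$ and $\LL(u\in I)\le C\chi/n$. If $\nabla\to0$, then $|O|/\chi^2$ and $|I|/\chi$ are uniformly integrable.
\end{enumerate}
\end{lemma}
\begin{proof}
We start with (b). The upper bound follows from $\E[a(\Out(j))^2]\le\sum_v\tau(j,v)g(v)^2$ and Lemma \ref{lem:two}.

For the lower bound, fix $j,x,y',y''$ and $x'\ne x''$. Take three copies with sources $j,x',x''$, and targets $y',y''$ for the last two. Let $\mathcal E$ be the event that $x\in O_1$, $y'\in O_2$, $y''\in O_3$, and that each of $I_2,I_3$ avoids the other two sets $O_l$. This event survives the deletion of $xx'$ and $xx''$ from the copies. Glue the copies without these two edges, and then sample the two edges. By Lemma \ref{lem:glue}(b), with probability at least $p_{xx'}p_{xx''}\PP(\mathcal E)$ the edge $xx'$ is pivotal for $j\lead y'$ and $xx''$ is pivotal for $j\lead y''$.

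For given $j,y',y''$, at most one triple $(x,x',x'')$ has this property. Indeed, two candidates $x\neq z$ occur in the same order on all paths from $j$ to $y'$ or $y''$, say $x$ first. Following a path to $y'$ until $z$, and a path to $y''$ afterwards, would avoid $xx''$.

Now sum with weights $b_ja_{y'}a_{y''}$. Without the avoidance constraint, the sum equals
\[
\sum_x(b\tau)_x\Big((Pg)_x^2-\sum_{x'}p_{xx'}^2g(x')^2\Big)=(\sigma_++O(\varepsilon))n\chi^3 .
\]
By \eqref{eq:ladder} and the tree-graph bound, a given vertex $u\in I_2\cap O_1$ costs at most $C\chi^3\max(\tau\tr\tau P\tau)$. A given $u\in I_2\cap O_3$ costs at most $C\chi^3\max(\tau\tr\tau\tr P\tr P\tau)$. The same holds for $I_3$, and the total cost is at most $Cn\chi^3\nabla$. The statement for $\In$ follows by transposing $P$.

Part (a) is the same argument with two copies. The main term is $b\tau Pg=(1+O(\varepsilon))n\chi^2$, and the cost is at most $Cn\chi^2\nabla$.

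In (c), the mean of $a(O)$ is given by (b). The mean of $b(I)$ follows from Harris' inequality and \eqref{eq:ladder}. The one-point bounds follow from the tree-graph bound and \eqref{eq:ladder}. Lemma \ref{lem:two}(a) gives $\E_\LL|O|^2\le C\chi^4$. Finally, $\Pi\le|I|$ and $\E_\LL|I|\le(1+C\nabla)\chi$, while BK gives $\E_\LL\Pi^2\le C\chi^2$. By (a), $|I|/\chi$ is within $C\nabla$ in $L^1$ of a family bounded in $L^2$.
\end{proof}

\section{Proving the scaling limit}\label{sec:proof}
We may assume that $\eta\ge1/\log n$. Then $\theta P$ satisfies (A1)--(A3) for all $\theta\le1+n^{-1/4}$, with $\eta$ and $S$ at most doubled. By (A4) we can choose $\theta_0\le1$ with $\chi(\theta_0)=N/\log(1/\eta)$. From now on $\tau,\chi,g,\Delta,\nabla$ and $\LL$ refer to $G_0=G(\theta_0)$. Put
\[
\Lambda=N/\chi,\qquad \theta_c=\theta_0+1/\chi,\qquad \delta=\theta-\theta_0 .
\]
Then
\begin{equation}\label{eq:standing}
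\Lambda\sim\log(1/\eta),\qquad N(\delta-1/\chi)\to\beta .
\end{equation}
Hence $\delta\chi=1+(\beta+o(1))/\Lambda$, $\nabla\le C\Lambda^{-3}$, and $\Lambda^k\sqrt\eta\to0$ for every $k$. Lemma \ref{lem:two}(b) gives $\theta_0=1-O(\eta)$.

Independently of $G_0$, let each pair $xy$ be a \emph{mark} with probability
\[
M_{xy}=\frac{\delta p_{xy}}{1-\theta_0p_{xy}}=(1+O(\eta))\delta p_{xy}.
\]
The union of $G_0$ and the marks is $G=G(\theta)$. Lemma \ref{lem:chi} will show that
\begin{equation}\label{eq:chi}
\chi(\theta)\le CN,\qquad\text{so that}\qquad \tau_\theta^\circ\le CN/n,\quad\tau_\theta\le2S+CN/n .
\end{equation}
Propositions \ref{prop:queue} and \ref{prop:count} use only (A1)--(A3), \eqref{eq:standing} and \eqref{eq:chi}. This will allow us to apply them again after deleting vertices.

\subsection{Convergence of the queue}
Fix sets $I\subseteq D_0\subseteq[n]$. The initial customers form a multiset $J$, produced by independent trials, in which $j$ appears $\lambda_j$ times on average. Customers are served in order of arrival. To serve the $k$-th customer $j_k$, we explore the set $A_k$ of vertices reached from $j_k$ by $G_0$-paths that avoid $D_{k-1}$, and put $D_k=D_{k-1}\cup A_k$. The heads of the marks with tail in $A_k$ then join the queue.

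Let $\nu$ be the number of services until the queue is empty. Put $U_k=D_k\setminus D_0$, $U=U_\nu$, $D=D_\nu$, and
\[
T=\sigma_+N^2/\chi,\qquad t_k=T^{-1}\sum_{l\le k}a_{j_l}.
\]
Let $\tau^D$ be the two-point function for $G_0$-paths avoiding $D$, and let $g^D=\tau^Da$ and $\chi^D=bg^D/n$. Let $F=S\bar PS^3$. Let $X$ be the set of vertices at which one of $\Delta_1:=\Delta\one$, $\one\Delta P$ and $|bP-b|$ exceeds $\sqrt\eta$. By Lemma \ref{lem:two}(b), $|X|\le C\sqrt\eta\,n$.

\begin{proposition}[The queue]\label{prop:queue}
Assume \eqref{eq:standing} and \eqref{eq:chi}, and that for some $q>0$ and $\ell\ge0$:
\begin{enumerate}[label=(Q\arabic*)]
\item $\lambda_j\le C\delta$, $\lambda a\sim q\sigma_+N$, $b(I)=(\ell+o(1))\sigma_-N$ and $|D_0|=o(N^2)$;
\item $\lambda(X)+|I\cap X|=o(N)$;
\item $(\lambda S)(D_0)=o(N)$, $(\lambda S^3)(I)=o(1)$ and $F(D_0,I)=o(N)$.
\end{enumerate}
Then $t_\nu\dconv H_q$. For every uniformly bounded vector $f$, uniformly in $k\le\nu$,
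\begin{equation}\label{eq:lln}
f(U_k)=\sigma_+N^2t_k\,bf/n+\oP(N^2).
\end{equation}
Moreover,
\begin{equation}\label{eq:return}
N(1/\chi^D-1/\chi)=t_\nu+\oP(1),\qquad P(U,I)=\ell t_\nu+\oP(1).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: first moments.} Regard the trials as edges out of an extra vertex, and put $\rho=\lambda\tau_\theta$. Then $\PP(x\in U)\le\rho(x)$ and
\[
\PP(x,y\in U)\le\rho_2(x,y):=\rho(x)\rho(y)+\sum_v\rho(v)\tau_\theta(v,x)\tau_\theta(v,y).
\]
By \eqref{eq:chi}, $\max\rho\le n^{o(1)}/N$. Also $\rho\le C/N+r_1$ and $\rho_2\le C/N^2+r_2$, where $r_1$ and $r_2$ have total masses at most $n^{o(1)}N$ and $n^{o(1)}N^3$.

A customer outside $J$ is the head of a mark. The tail of that mark, and every vertex explored before the customer is served, can be reached without it. So these customers have intensity at most $\rho M$, and the pairs $(j_k,x)$ with $x\in U_{k-1}$ have intensity at most $M\tr\rho_2$. For customers in $J$ the bounds are $\lambda_j$ and $\lambda_j\rho(x)$. Thus $\nu=\OP(T)$ and $|U|=\OP(N^2)$. Since $|J|=\oP(T)$, we also obtain:
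\begin{itemize}
\item[($*$)] A bounded nonnegative function with average $o(1)$ has sum $\oP(T)$ over the customers and $\oP(N^2)$ over $U$. For a function of two variables, the sum over the pairs $(j_k,x)$ is $\oP(TN^2)$.
\end{itemize}
By (A3) and \eqref{eq:chi},
\[
\sum_{x,y}\rho_2(x,y)(PS)(x,y)\le n^{o(1)}N+\sum_v\rho(v)(\tau_\theta PS\tau_\theta\tr)(v,v)\le C\eta N^2 .
\]
Write $\tau_+=\tau-\Id\le PS+\bar\tau$. The last display, the intensity bounds, (Q2), (Q3) and $\eta T=o(N)$ give
\begin{equation}\label{eq:local}
\begin{gathered}
\sum_{k\le\nu}\big(S(j_k,D_{k-1})+\Delta_1(j_k)+\eta\big)=\oP(N),\\
\tau_+(U,U)=\oP(N^2),\qquad \sum_{k\le\nu}S^3(j_k,I)=\oP(1).
\end{gathered}
\end{equation}

\emph{Step 2: the drift.} Let
\[
\pi(j,x)=\sum_ya_y\,\PP(j\lead y,\ x\text{ lies on every such path, and }\mathrm{dist}(j,x)>4m)
\]
in $G_0$. Then $\pi(j,x)\le\bar\tau(j,x)g(x)$. Lemma \ref{lem:three}(a) gives $\sum_{j,x}b_j\pi(j,x)\ge(1-C\nabla)n\chi^2$. Hence
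\[
\Delta_2(j,x):=|n\pi(j,x)/\chi^2-a_ja_xb_x|
\]
is bounded and has average $O(\nabla)$. Write $ab$ for the vector $(a_xb_x)$. For any sets $U'\subseteq D'$, Bonferroni's inequality and BK give
\begin{equation}\label{eq:loss}
\pi(j,U')-\frac{C\chi^2}n\tau_+(U',U')\le(g-g^{D'})(j)\le C\chi S(j,D')+(1+C\eta)\frac{\chi^2}na_j\,(ab)(D').
\end{equation}
By ($*$) and \eqref{eq:local}, uniformly in $k\le\nu$,
\begin{equation}\label{eq:sumloss}
\sum_{l\le k}\delta(g-g^{D_{l-1}})(j_l)=\frac\chi n\sum_{l\le k}a_{j_l}(ab)(U_{l-1})+\oP(N)=\OP(N).
\end{equation}
Put $\epsilon_k=(g-g^{D_{k-1}})(j_k)/\chi+\Delta_1(j_k)+\eta$, so that $\sum_k\epsilon_k=\OP(N)$. Given the past, $f(A_k)$ has mean $\chi(a_{j_k}bf/n+O(\epsilon_k))$ and second moment at most $C\chi^3$. Since $\chi N=o(N^2)$ and $T\chi^3=o(N^4)$, Doob's inequality proves \eqref{eq:lln}.

Let $\xi_k$ be the $a$-weight of the customers that arrive during the $k$-th service. Its mean given $A_k$ is $\delta h(A_k)$, where $h=Ma/\delta$ is bounded and $\|h-a\|_1\le C\eta n$. So the conditional mean of $\xi_k-a_{j_k}$ given the past is
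\[
(\delta\chi-1)a_{j_k}-\delta(g-g^{D_{k-1}})(j_k)+O(\Delta_1(j_k)+\eta).
\]
Apply \eqref{eq:sumloss}, and \eqref{eq:lln} with $f=ab$. Since $\sigma_+\sigma_-N^3=n$, the first $k$ of these means add up to
\[
\sigma_+N\,(\beta t_k-t_k^2/2+\oP(1)).
\]

\emph{Step 3: the fluctuations.} Couple $A_k$ with an unrestricted cluster $\tilde A_k\supseteq A_k$ of $j_k$. The conditional mean of $|a(\tilde A_k)-h(A_k)|$ is at most $C\chi\epsilon_k$. By Cauchy--Schwarz and $\E|\tilde A_k|^3\le C\chi^5$, the second moments of $a(\tilde A_k)$ and $h(A_k)$ differ by at most $C\chi^3\sqrt{\epsilon_k}$. Here $\sum_k\sqrt{\epsilon_k}=\oP(T)$.

The conditional variance of $\xi_k$ is $\delta^2\E[h(A_k)^2\mid\text{past}]+O(1)$. By Lemma \ref{lem:three}(b) and ($*$), the first $k$ variances add up to $\sigma_+^2N^2(t_k+\oP(1))$. The conditional third moments are at most $C\chi^2$, and $T\chi^2=o(N^3)$.

Consider the $a$-weight of the queue, divided by $\sigma_+N$, as a function of $t_k$. It starts at $q+\oP(1)$. After $t_\nu$, continue it with independent increments distributed as those of $W$. By the martingale functional central limit theorem \cite[Theorem 7.1.4]{EK}, it converges to $W$. As $W$ takes negative values immediately after $H_q$, we get $t_\nu\dconv H_q$.

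\emph{Step 4: proof of \eqref{eq:return}.} Average \eqref{eq:loss} over $j$ with weights $b_j/n$. This gives $\chi-\chi^D=\chi^2((ab)(U)+\oP(N^2))/n$, and the first claim follows from \eqref{eq:lln}.

For the second claim let $f=P\one_I$, so that $P(U,I)=f(U)$. By (Q1) and (Q2), $bf=(\ell+o(1))\sigma_-N$. Hence $\sum_k\chi a_{j_k}bf/n=\ell t_\nu+\oP(1)$. Three errors remain.

The first is $\chi\sum_k(\Delta f)(j_k)$. We use $\Delta\le S/\chi+\min(\Delta,C/n)$. The term with $S$ is $\oP(1)$ by \eqref{eq:local}. The intensity of customers is at most $C\delta/N$ plus a measure of mass $O(N)$. So the other term has mean at most $C(\one\Delta P)(I)/N+C\chi N^2/n$, which tends to zero by (Q2).

The second error comes from avoiding $D_{k-1}$. It is at most $\sum_k\sum_{x\in D_{k-1}}\tau(j_k,x)(\tau f)(x)$. Since $\tau f\le Sf+C\chi N/n$, this is at most
\[
\sum_kS^3(j_k,I)+\frac{C\chi N}n\sum_kS(j_k,D_{k-1})+\frac{C\chi\nu}n\Big((SP)(D,I)+\frac{\chi N|D|}n\Big).
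\]
This is $\oP(1)$ by \eqref{eq:local}, (Q3) and $\E(SP)(U,I)\le n^{o(1)}$.

The third error is the martingale part of $\sum_kf(A_k)$. The vertices within distance $8m$ of $j_k$ in $A_k$ contribute $\oP(1)$ to the sum and to its compensator, by \eqref{eq:local}. For two vertices that are farther away, the tree joining them to $j_k$ has either its stem or both of its branches longer than $4m$. So the remaining conditional second moments add up to at most
\[
C\nu\Big(\frac\chi n\|\tau f\|_2^2+s\Big(\frac{\chi N}n\Big)^2\Big).
\]
This is $\oP(1)$, because $\|\tau f\|_2^2\le2F(I,I)+C\chi^2N^2/n=o(N)$.
\end{proof}

\subsection{The first busy period}
\begin{lemma}[Susceptibility in the window]\label{lem:chi}
For fixed $u>0$ we have $\chi(\theta_c-u/N)\le(1+o(1))N/u$. Moreover, \eqref{eq:chi} holds for every $\beta$.
\end{lemma}
\begin{proof}
BK gives $\tau_\theta\le\sum_k(\tau M)^k\tau$. For $\theta=\theta_c-u/N$ we have $\tau Ma\le(1-u/\Lambda+C\eta)a$, which proves the first claim.

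Next, $\E H_q\le C_\beta q$ for $q\le1$. Indeed, with $t_0=|\beta|+1$, optional stopping gives $\E H_q\le q+t_0\E[H_q\wedge t_0]$, and the reflection principle gives $\PP(H_q>t)\le Cq/\sqrt t$ for $t\le t_0$.

Suppose that $\chi(\theta)/N\to\infty$ along a subsequence, and fix $K>\max(1,C_\beta)$. Lower $\theta$ until $\chi(\theta)=KN$. Along a further subsequence, \eqref{eq:standing} then holds with some $\beta'\in[-2,\beta]$. Apply Proposition \ref{prop:queue} with $D_0=\varnothing$ and $\lambda=q\sigma_+Nb/n$. By Step 1, $a(U)/N^2$ is bounded in $L^2$, so $\limsup\E a(U)/(\sigma_+N^2)\le C_\beta q$. On the other hand, with $\In$ taken in $G$,
\[
\E a(U)\ge\sum_xa_x\E\big[\lambda(\In(x))-\tfrac12\lambda(\In(x))^2\big]\ge\sigma_+N^2(qK-Cq^2K^3).
\]
For small $q$ this is a contradiction.
\end{proof}

Theorem \ref{th:busy} now follows from Proposition \ref{prop:queue} with $D_0=\varnothing$ and $f=\one$.

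\subsection{Counting components of a given shape}
Define a digraph $R$ on the marks. It has an edge from one mark to another, or to itself, if the head of the first leads in $G_0$ to the tail of the second. Two marks lie in the same strong component of $R$ exactly when they lie in the same strong component of $G$.

Let $K$ be a disjoint union of kernels, with $2r$ vertices of degree three in total. Place $k_e\ge3$ \emph{positions} along each edge $e$ of $K$. They cut $K$ into \emph{pieces} of three kinds. A \emph{link} joins two consecutive positions on an edge, a \emph{fork} leads from one position to two, and a \emph{merge} leads from two positions to one. There are $r$ forks and $r$ merges, together called \emph{branch pieces}.

A \emph{realization} assigns distinct marks to the positions, in such a way that the edges of $R$ between them are exactly those indicated by the pieces, and each link has $G_0$-distance more than $4m$. It is \emph{closed} if no path of $R$ leaves it and returns to it. Let $D$ be the set of vertices reached in $G$ from its marks.

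\begin{proposition}[Closed realizations]\label{prop:count}
Assume \eqref{eq:standing} and \eqref{eq:chi}. Let $k_e/\Lambda\to\ell_e>0$ and $\ell=\sum_e\ell_e$. For bounded continuous $\varphi$,
\[
\E\sum_{\text{closed realizations}}\varphi\big(N(1/\chi^D-1/\chi)\big)=\Lambda^{-3r}\Big(\e^{\beta\ell}\,\E\big[\e^{-\ell H_\ell}\varphi(H_\ell)\big]+o(1)\Big).
\]
The expected number of realizations is at most $(1+o(1))\Lambda^{-3r}\e^{\beta\ell}$, and this bound remains valid when vertices are deleted.
\end{proposition}

\begin{proof}
\emph{Step 1: independent pieces.} Assign to each position a pair $(i,j)$, with weight $M_{ij}$. Each piece then has one or two sources $j$ and one or two targets $i$, which we call its \emph{ends}. Give each piece its own copy of $G_0$. Require that in this copy every source leads to every target, at distance more than $4m$ in the case of a link. Let $Z$ be the total weight, and $\QQ$ the normalized measure.

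For an upper bound on $Z$, replace the probability of each link by $\bar\tau$. Every position touches a link, so the sum factorizes by (A1). With $k=\sum_ek_e$, Lemmas \ref{lem:two}(b) and \ref{lem:three}(b) evaluate it as
\[
(1+o(1))\,\delta^kn^{k-6r}(\chi/n)^{k-3r}(\sigma_+\sigma_-n^2\chi^6)^r=(1+o(1))\,\e^{\beta\ell}\Lambda^{-3r}.
\]
Here we used that the probability of a branch piece, summed over any two of its ends, is at most $C\chi^3$. Summed over both ends, the probability of a link falls short of $\bar\tau$ by at most $C\eta n\chi$. So each replacement has relative cost at most $C\eta$, and $Z\sim\e^{\beta\ell}\Lambda^{-3r}$.

Call a link \emph{ordinary} if it is not adjacent to a branch piece. Leaving one or two links unreplaced shows that an ordinary link has $\QQ$-law at most $(1+o(1))\LL$, and that two nonadjacent ones have law at most $(1+o(1))\LL\otimes\LL$. Two adjacent links have law at most $C\LL_2$. Here $\LL_2$ is the measure on two independent copies with density
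\[
b_j\one_{\{j\lead i\}}\,p_{ij'}\,\one_{\{j'\lead i'\}}a_{i'}/(n\chi^2).
\]

\emph{Step 2: the pieces do not interfere.} A \emph{strand} $\alpha$ is a pair of a source and a target in one piece. It has sets $O_\alpha$ and $I_\alpha$, as under $\LL$. Put $\kappa=\Lambda^{1/10}$. We claim that there is an event $\mathcal G$ with $\QQ(\mathcal G)\to1$ such that, for strands in different pieces and all $x,u$,
\begin{equation}\label{eq:pair}
\QQ(x\in O_\alpha,\ u\in I_{\alpha'},\ \mathcal G)\le C\kappa^2\nabla/n.
\end{equation}
Under $\LL\otimes\LL$, the bound $C\nabla/n$ follows from Lemma \ref{lem:three}(c). Under $\LL_2$, in either order, it follows from \eqref{eq:ladder}, the tree-graph bound and Lemma \ref{lem:two}(c). To reduce all cases to these two, let $\mathcal G$ impose three conditions on each branch piece.
\begin{enumerate}[label=(\arabic*)]
\item A fork has $|\Out(j)|\le\kappa\chi^2$, a merge has $|\In(i)|\le\kappa\chi^2$, and both strands have $|I_\alpha|\le\kappa\chi$. By Markov's inequality and Cauchy--Schwarz, this fails with probability $O(\kappa^{-1/2})$.
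\item The three ends form a triple at which the probability of the piece is at most $C\chi^3/n^2$. By the tree-graph bound and \eqref{eq:two}, this fails with probability $O(s/\chi)$ when $C$ is large.
\item For each strand $\alpha$, the third end $z$ satisfies $S(z,I_\alpha)\le\chi^2/n$.
\end{enumerate}
To handle (3), let $\alpha=(j,i)$. Explore first $\Out(j)$ in a merge, or $\In(i)$ in a fork. This determines $I_\alpha$, and $z$ must be joined to $I_\alpha$ by unexplored edges. So the conditional weight of $z$ is at most $S(z,I_\alpha)+C\chi|I_\alpha|/n$. It follows that (1) holds and (3) fails with probability $O(\kappa^2s/\chi)$, and that on $\mathcal G$ this weight is at most $C\kappa\chi^2/n$.

By (1), a strand of a branch piece can be treated as a link at the cost of a factor $C\kappa$. This proves \eqref{eq:pair} except in two cases. The first is that of two links adjacent to the same branch piece, where (2) gives domination by $C\LL\otimes\LL$. The second is that of a strand and the link adjacent to its third end. There (3) gives domination by $C\kappa\LL\otimes\LL$ for the sets determined by the first exploration. This leaves only the set $O_\alpha$ of a fork. But that set also belongs to the other strand of the fork, to which $\LL_2$ applies. This proves \eqref{eq:pair}.

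Sum \eqref{eq:pair} over $x=u$ and over the $O(\Lambda^2)$ pairs of strands. With $\QQ$-probability $1-o(1)$, no set $I_{\alpha'}$ meets a set $O_\alpha$ of another piece. In that case the pairs assigned to the positions are distinct as well.

Now glue the copies, taking the ordinary links first. By Lemma \ref{lem:glue}, the expected sum over realizations equals $Z$ times a $\QQ$-expectation, restricted to an event of probability $1-o(1)$. The upper bound in the proposition uses only Lemma \ref{lem:glue}(a) and the upper bound on $Z$, so it survives the deletion of vertices.

\emph{Step 3: the head start.} Let $D_0$ be the set reached from the sources in the glued graph. Let $I$ be the set of vertices of $D_0$ that lead to a target in that graph. With high probability $I=\bigcup_\alpha I_\alpha$. Let $J$ consist of the heads of all further marks out of $D_0$, so that $\lambda\le C\delta\one_{D_0}P$. We check that (Q1)--(Q3) hold in $\QQ$-probability, with $q=\ell$. Expectations below are restricted to $\mathcal G$.

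By Step 1 and Lemma \ref{lem:three}(c), the weak law of large numbers applies to the $(\ell+o(1))\Lambda$ ordinary links. The other strands are negligible. Hence
\[
b(I)=(\ell+\oP(1))\sigma_-N,\qquad \delta\sum_\alpha a(O_\alpha)=(\ell+\oP(1))\sigma_+N .
\]
For an ordinary link $\alpha$, a vertex $y\in O_\alpha$ is first reached at the stage of $\alpha$, unless a path from the source to $y$ passes through a vertex $u$ of an earlier $O_{\alpha'}$. The tree-graph bound for this event has four lines in the copy of $\alpha$ and three in that of $\alpha'$. Under $\LL\otimes\LL$ its sum over $u,y$ is at most $C\chi^5/n$. Under $\LL_2$ the diagram has a single loop, made of the factor $P$ and at least three lines. Its sum is then at most $Cn\chi^4\nabla/(n\chi^2)$. So the expected total loss is at most $C\Lambda^2\chi^2\nabla=o(\Lambda\chi^2)$, and
\[
\delta a(D_0)=(\ell+\oP(1))\sigma_+N.
\]
The one-point bounds of Lemma \ref{lem:three}(c), together with $\|Ma/\delta-a\|_1\le C\eta n$ and $|X|\le C\sqrt\eta\,n$, now give (Q1) and (Q2).

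\emph{Step 4: local returns.} The tree-graph bound and (A3) give $\E_\LL\|P\tr\one_O\|_2^2\le C\eta\chi^2$ and $\E_\LL\|S\one_O\|_2^2\le C\chi^2$. Indeed, the tree in which the two counted vertices branch off together gives these bounds, and the other two trees give $n^{o(1)}\chi$. Therefore
\[
(\lambda S)(D_0)\le C\delta\sum_{\alpha,\alpha'}\|P\tr\one_{O_\alpha}\|_2\|S\one_{O_{\alpha'}}\|_2=\OP(\kappa\Lambda^2\sqrt\eta\,\chi)=\oP(N).
\]
The rest of (Q3) follows once we show that $F(D_0,I)=\oP(\chi)$. We bound $F(O_\alpha,I_{\alpha'})$ in three cases.

If the strands lie in different pieces, its mean is at most $n^{o(1)}$ by \eqref{eq:pair}.

If they are the two strands of a merge, explore $O_{\alpha'}$ first. Then $O_\alpha\setminus O_{\alpha'}$ lies in an independent cluster, which must meet $I_{\alpha'}$. Hence $F(O_\alpha\setminus O_{\alpha'},I_{\alpha'})$ has mean at most
\[
C\chi^{-1}\E_\LL\big[(\tau\tr\tau F)(I,I);\,|I|\le\kappa\chi\big]\le n^{o(1)}.
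\]

The two strands of a fork have the same set $O$, so it remains to show that
\begin{equation}\label{eq:same}
\E_\LL F(O,I)\le C\eta\chi .
\end{equation}
For $u\in I$ take the ladder of Lemma \ref{lem:ladder}. A path to $x\in O$ leaves it for the last time at a vertex $v$ on one of its $3k+2$ lines. After summing over $x$ and $v$, the factor $\tau(y,z)$ of that line is replaced by
\[
\sum_v\tau(y,v)(\tau F)(v,u)\tau(v,z)\le C\eta\big(S^2(y,z)+\chi/n\big).
\]
Here we used \eqref{eq:two} and the fact that $S^2F$ has entries at most $\eta$. As $S^4\le C$, the modified cell contributes at most $C\eta$, or the modified leg at most $C\eta\chi$. The other cells contribute $C\nabla$ each. Summing over $k$ gives \eqref{eq:same}, and $\kappa\Lambda\eta\to0$ completes the proof of (Q3).

\emph{Step 5: conclusion.} The further marks, and the $G_0$-edges out of vertices outside $D_0$, have not been examined. The realization is closed exactly when no customer lies in $I$ and no $G_0$-edge goes from $U$ to $I$. The expected number of customers in $I$ is $o(1)$. Given $U$, the edges from $U$ to $I$ are still unexamined, and they are all absent with probability $\exp(-(1+o(1))P(U,I))$. Proposition \ref{prop:queue} completes the proof.
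\end{proof}

\subsection{The shape of a large component}
In this subsection we work in $G$ and ignore the marks. A path or cycle is \emph{short} if it has at most $20m$ edges, and \emph{long} otherwise. A strong component is \emph{big} if it has more than $n^{1/20}$ edges.

\begin{proposition}[Skeletons]\label{prop:shape}
For every $\gamma>0$ there are $L,r_0,c>0$ such that the following holds with probability at least $1-\gamma$ for large $n$.
\begin{enumerate}[label=(\alph*)]
\item The big components have at most $LN$ vertices in total.
\item Each big component contains a subdivision $\Gamma$ of a kernel with at most $2r_0$ vertices. Unless $\Gamma$ is a cycle, all kernel edges have length at least $cN$.
\item There is a set of at most $\sqrt\eta\,N$ \emph{minor} edges, which includes all edges of big components outside the graphs $\Gamma$. Contracting the minor edges gives the same result in a big component as in its subgraph $\Gamma$.
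\end{enumerate}
If $\max p_{xy}\le n^{-1/3-c'}$ for some $c'>0$, one may add that each big component equals its $\Gamma$.
\end{proposition}

\begin{proof}
\emph{Balls and ladders.} Let $V_k=\sum_{l\le k}\theta^lw_l$. Since $V_k\le2S+(1+\eta)\bar wV_{k-m}$, the row sums of $V_k$ are $n^{o(1)}$ for $k\le k_0:=60m(\log n+2)$. Apply the tree-graph bounds to a breadth-first tree. They show that every fixed moment of the number of edges whose tail is within distance $k_0$ of a given vertex is $n^{o(1)}$. So with high probability all these balls have at most $n^{1/20}$ edges.

A cell made of short lines has weight at most $C\eta$, and $n^2(C\eta)^{\log n}\to0$. So with high probability no ladder has $\log n$ consecutive such cells. We work on these two events.

\emph{Proof of (a).} Let $v$ lie in a big component. This component has a vertex $z$ at distance more than $k_0$ from $v$. Apply Lemma \ref{lem:ladder} with $j=i=z$, and regard the two legs together as cell $0$. Then some cell is long. Bound the long cell of largest index by $CN/n$, and sum over the short cells that follow it. The expected number of such $v$ is at most $n\cdot(CN/n)\sum_k(C\eta)^k\le CN$. This proves (a). A long cell closes up to a cycle, so each big component contains a long cycle.

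\emph{Proof of (b).} An \emph{ear} of a subgraph $\Gamma$ is a path or cycle with its ends in $\Gamma$, and with its edges and interior vertices outside $\Gamma$. It is \emph{local} if it is short and its ends are within undirected distance $8m$ in $\Gamma$. Start with a long cycle, and add nonlocal ears as long as possible.

Suppose that before step $r$ the graph is the initial cycle, or a subdivided kernel with edges of length at least $cN$. The new ear gives a diagram with $2r$ vertices and $3r$ lines, possibly of length zero. The lines of length at most $4m$ form a forest. Indeed, every old edge keeps a longer line, and a cycle of such lines through the ear would make the ear local.

If there are $t$ such lines, BK and \eqref{eq:chi} bound the probability that the diagram occurs anywhere by
\[
Cn^{2r-t}s^t(N/n)^{3r-t}\le C(s/N)^t .
\]
So $t=0$ with high probability. A path of length at most $cN$ survives the thinning of $G$ to $G(\theta_c-1/(cN))$ with probability bounded below. By Lemma \ref{lem:chi}, a line with length in $(4m,cN]$ therefore has weight at most $CcN/n$. Hence step $r$ creates an edge shorter than $cN$ with probability at most $C_rc+o(1)$.

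It remains to bound the number of steps. There are at most $\binom nr^2(3r)!$ ways to place a kernel with $2r$ vertices. Thin $G$ to $G(\theta_c-r/N)$, with $r\ge|\beta|$, and use Lemma \ref{lem:chi}. The probability of a subdivision with at most $LN$ vertices and all lines longer than $4m$ is at most
\[
\e^{CrL}\binom nr^2(3r)!\Big(\frac{CN}{rn}\Big)^{3r}\le\big(C\e^{CL}/r^2\big)^r .
\]
Choose $L$, then $r_0$, and then $c$.

\emph{Proof of (c).} All ears of the final $\Gamma$ are local. For each of them, choose a shortest undirected path in $\Gamma$ between its ends, and call the edges of this path \emph{spanned}. The minor edges are the spanned edges and the edges of the component outside $\Gamma$.

For a vertex $v\notin\Gamma$, every point from which one can leave $\Gamma$ towards $v$ is joined by an ear to every point at which one can return from $v$. Adjacent vertices outside $\Gamma$ share such a point. So the edges outside $\Gamma$ identify only vertices of $\Gamma$ that the spanned edges already identify. It remains to count minor edges.

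Take an edge outside $\Gamma$. Apply Lemma \ref{lem:ladder} to its midpoint, using shortest paths from and to $\Gamma$. Then $E_1$ is an ear, so it is local. Its starting point lies on a long cycle of $\Gamma$, which is edge-disjoint from the ladder. By considering the first long $E_l$, we see that the probability that any such ladder has one is at most
\[
n\cdot\frac{CN}n\cdot Cs^2\sum_k(C\eta)^k\cdot\frac{CN}n=o(1).
\]
So we may assume that all $E_l$ are short.

Ears that start within undirected distance $16m$ in $\Gamma$ of a kernel vertex, together with their ladders, give $O(mn^{1/20})$ minor edges, by the bound on balls. Any other ear has its ends joined by a short directed arc of $\Gamma$. This arc is completed to a cycle by a path longer than $4m$, which we bound by $CN/n$. The arc and the two legs then act as one more cell. So the expected number of remaining edges outside $\Gamma$ is at most $CN\sum_{k\ge1}(C\eta)^k$. A spanned edge lies in a loop formed by itself, the two remaining parts of the arc, and the ear. By (A3), the expected number of these edges is at most $C\eta N$ too. Markov's inequality gives (c).

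\emph{Small entries.} Apply the diagram bound from (b) to a local ear. The only new case is that the $t\ge2$ lines of length at most $4m$ contain a cycle through the ear. Bound the ear by $n^{o(1)}\max p_{xy}$. The diagram then has weight at most $n^{o(1)}N^{3-t}\max p_{xy}=o(1)$. So $\Gamma$ has no ears.
\end{proof}

\subsection{Convergence of the strong components}
\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\Xi_n$ be the point process with a point $(K,(k_e/\Lambda)_e)$ for each strong component of $R$ that is a realization of a single kernel $K$. It lives on the space of kernels with positive edge lengths, up to isomorphism.

\emph{Factorial moments.} Consider $k$ distinct components of $R$. Call an ordered partition of them into $p$ blocks \emph{compatible} if every $R$-path from one of them to another leads to a strictly earlier block. Then
\[
\sum_{\text{compatible partitions}}(-1)^{k-p}=1 .
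\]
This follows by induction, since the first block can be any nonempty set of sinks. It is the inclusion--exclusion used by Robinson \cite{Rob} to count acyclic digraphs.

Fix continuous test functions $f_1,\dots,f_k$ with compact support, and an ordered partition of $[k]$. We claim that the expected sum of $\prod_if_i$, over $k$-tuples of points of $\Xi_n$ for which the partition is compatible, has a limit that depends on the model only through $\beta$. We use induction on the number of blocks, over all models satisfying (A1)--(A3), \eqref{eq:standing} and \eqref{eq:chi}.

Compatibility means that the first block is a closed realization, and that the other blocks form a compatible collection in the graph with its set $D$ deleted. Given the exploration of $D$, that graph has independent edges, with the rows and columns of $P$ in $D$ set to zero. Conditions (A1)--(A3) and \eqref{eq:chi} are inherited. Its susceptibility at $\theta_0$ is $\chi^D+O(|D|/n)$. So if $N(1/\chi^D-1/\chi)\to t$, then \eqref{eq:standing} holds with $\beta-t$ in place of $\beta$.

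By induction, the conditional expectation for the other blocks converges along every such sequence of sets $D$, to a limit that depends only on $\beta-t$. It is uniformly bounded, by the last part of Proposition \ref{prop:count}. We can therefore integrate it by the first part of that proposition. The sum over the $k_e$ is a Riemann sum, and the claim follows. For $k=1$ the limiting intensity is
\begin{equation}\label{eq:intensity}
\e^{\beta\ell}\,\E[\e^{-\ell H_\ell}]\,\frac{\prod_e\mathrm d\ell_e}{|\mathrm{Aut}\,K|},
\end{equation}
with $\ell$ in place of $|\mathrm{Aut}\,K|$ for a loop.

On a compact set the $k$-th limiting factorial moment is at most $k!\,C^k$. Hence $\Xi_n$ converges vaguely in distribution to a point process $\Xi^\beta$ whose law depends only on $\beta$.

The second factorial measure is absolutely continuous, so the points of $\Xi^\beta$ have distinct total lengths. There are infinitely many points. Indeed, $H_\ell\to0$ in probability as $\ell\to0$. So as $c\to0$, the number of loops with length in $(c,\sqrt c)$ has mean asymptotic to $\frac12\log(1/c)$, and its second factorial moment is asymptotic to the square of the mean.

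\emph{From $R$ to $G$.} Given $G$, its edges are marks independently, each with probability $(1+O(\eta))\delta$. A mark also belongs to $G_0$ with probability $O(\eta)$. Since $n(\delta n^{1/20})^5\to0$, with high probability every component with five or more marks is big.

Work on the event of Proposition \ref{prop:shape}. With high probability, in the big components:
\begin{itemize}
\item no minor edge is a mark, and no mark belongs to $G_0$, since $\sqrt\eta\,\Lambda\to0$;
\item consecutive marks are separated by more than $4m$ edges that are not minor;
\item the number of marks on each kernel edge differs from $\delta$ times its length by $o(\Lambda)$, uniformly, by Chebyshev's inequality.
\end{itemize}
A path between two marks of a component stays in that component. By Proposition \ref{prop:shape}(c), it can avoid other marks only if the two are consecutive along $\Gamma$. So whenever $\Gamma$ has length of order $N$, its marks form a realization of its kernel, and the numbers $k_e/\Lambda$ are within $o(1)$ of the edge lengths divided by $N$. All other components carry $o(\Lambda)$ marks each.

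Let $C_i'$ be $C_i$ with its minor edges contracted. The point process of the $C_i'/N$ thus converges vaguely to $\Xi^\beta$. By Proposition \ref{prop:shape}, the points with total length above any fixed level lie in a compact set with probability close to one. Hence $(C_i'/N)_{i\ge1}$ converges to the ranked points of $\Xi^\beta$.

Finally, take $p_{xy}=1/(n-1)$. The proof of Corollary \ref{cor:matrix} below, which does not use the identity of the limit, shows that this matrix is mean-field, with $\theta_c=1+o(1/N)$ and no minor edges. By the theorem of \cite{GS}, the ranked points of $\Xi^\beta$ are distributed as $(\mathcal C_i(\beta))_{i\ge1}$.
\end{proof}

\subsection{Proofs for the examples}
\begin{proof}[Proof of Corollary \ref{cor:matrix}]
Write $p_*=\max p_{xy}$. Since $w_k\le P^k$, we have $s\le Cm$, and the entries of $S^3\bar PS^3$ are at most $Cm^6p_*$. So (A1)--(A3) hold.

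Explore $\Out(j)$ one vertex at a time. A vertex $x$ discovers a mean $a$-weight $\theta a_x$, minus the contribution of the vertices already found. Average over $j$ with weights $b_j/n$, and bound the correction by $C\,\E P(\Out(j),\Out(j))$. The tree-graph bound and \eqref{eq:two} give, for $\theta\le1$ and $\bar\chi=\chi(\theta)+m$,
\begin{equation}\label{eq:locate}
0\le1-(1-\theta)\chi(\theta)\le C\bar\chi\,(m^2p_*+\bar\chi^2/n).
\end{equation}
At $\theta=1$ this shows that $\chi(1)/m\to\infty$. Hence (A1)--(A3) hold for $\theta P$ up to $\theta_1=1+4/\chi(1)$.

Russo's formula and Lemma \ref{lem:three}(a) give $(1/\chi)'\le-1/3$ on $[1,\theta_1]$, as long as $\chi(\theta)\le cn^{1/3}$ for a small constant $c$. This cannot persist up to $\theta_1$. So $\theta_1P$ is mean-field, which proves the first claim.

If $p_*\le n^{-1/3-c}$, then \eqref{eq:locate} at $\theta=1$ gives (A4) for $P$ itself. At $\theta=\theta_0$ it gives $\theta_c-1=O(m^2p_*+\chi^2/n)=o(1/N)$. By the last part of Proposition \ref{prop:shape}, no contraction is needed.
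\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cube}]
Exploring edge by edge shows that $\Out(x)$ has the law of the cluster of $x$ in undirected percolation. Van der Hofstad and Slade \cite{HSl} proved that, for a small constant $c$, the value of $p$ at which this cluster has mean size $c2^{d/3}$ is $d^{-1}+d^{-2}+O(d^{-3})$. Let $P$ be this value times the adjacency matrix. Then (A1) and (A4) hold.

Take $m=\lceil d^{3/2}\rceil$. Since $(d-1)p=1+O(d^{-2})$, we have $w_k\le(1+o(1))Q_k$ for $k\le20m$, where $Q_k$ is the $k$-step law of nonbacktracking walk. In particular $s\le Cm$.

We use the Fourier analysis of this walk, as in \cite{FH}. At a character where simple random walk has eigenvalue $\mu$, we have $\hat Q_0=1$, $\hat Q_1=\mu$ and
\[
(d-1)\hat Q_{k+1}=d\mu\hat Q_k-\hat Q_{k-1}.
\]
Both characteristic roots have modulus at most $\zeta=\max\{|\mu|,(d-1)^{-1/2}\}$. Hence $|\hat Q_k|\le(2k+1)\zeta^k$.

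The eigenvalue $\mu=1-2j/d$ has multiplicity $\binom dj$. In $(Q_m+Q_{m+1})/2$ the term $\mu=-1$ cancels, and the terms with $|\mu|<1$ add up to at most
\[
Cm\big((1+\e^{-2\sqrt d})^d-1+2^d(d-1)^{-m/2}\big)=o(1).
\]
This gives (A2). Finally, for a uniformly chosen character, the entries of $S^3\bar PS^3$ are at most
\[
C\,\E|\mu|+Cm^6\,\PP(|\mu|>1/2)=O(d^{-1/2}).
\]
This gives (A3).
\end{proof}

\section{Conclusions and discussion}\label{sec:conclusion}
The busy period limit of \cite{BHL} and the limit of the strong components of \cite{GS} do not depend on the product form of the edge probabilities. For a mean-field matrix, all that survives of $P$ in Theorem \ref{th:main} is the position $\theta_c$ of the window and the product $\sigma_+\sigma_-$. Formula \eqref{eq:intensity} ties the two limits together: the intensity of components of length $\ell$ is governed by the Laplace transform at $\ell$ of the busy period with head start $\ell$.

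Three restrictions remain. First, the vectors $a$ and $b$ are bounded away from zero and infinity, so unbounded service requirements are not covered. Second, (A3) forces the degrees of the underlying graph to diverge. Nearest-neighbour tori of a fixed high dimension are therefore excluded. We expect the same limit there, with $\sigma_+$, $\sigma_-$ and the unit of length renormalized by short loops. Third, we prove convergence in the product topology, whereas \cite{GS} obtain an $\ell^1$ statement for the complete digraph. On the hypercube an $\ell^1$ statement would have to discard the many short cycles, whose total length is far larger than $N$.

\begin{thebibliography}{99}
\bibitem{AN} M.~Aizenman and C.~M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36, 1984.
\bibitem{Ald} D.~Aldous. Brownian excursions, critical random graphs and the multiplicative coalescent. \emph{Ann. Probab.} 25, 1997.
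\bibitem{BK} J.~van den Berg and H.~Kesten. Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.} 22, 1985.
\bibitem{BHL} G.~Bet, R.~van der Hofstad and J.~S.~H. van Leeuwaarden. Big jobs arrive early: From critical queues to random graphs. arXiv:1704.03406.
\bibitem{BBSW} S.~Bhamidi, N.~Broutin, S.~Sen and X.~Wang. Scaling limits of random graph models at criticality: Universality and the basin of attraction of the Erd\H{o}s--R\'enyi random graph. arXiv:1411.3417.
\bibitem{BBN} A.~Blanc-Renaudie, N.~Broutin and A.~Nachmias. The scaling limit of critical hypercube percolation. arXiv:2401.16365.
\bibitem{BGJ} M.~Bloznelis, F.~G\"otze and J.~Jaworski. Birth of a strongly connected giant in an inhomogeneous random digraph. arXiv:0911.3013.
\bibitem{BCHSS} C.~Borgs, J.~T. Chayes, R.~van der Hofstad, G.~Slade and J.~Spencer. Random subgraphs of finite graphs: I. The scaling window under the triangle condition. \emph{Random Structures Algorithms} 27, 2005.
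\bibitem{CO} J.~Cao and M.~Olvera-Cravioto. Connectivity of a general class of inhomogeneous random digraphs. \emph{Random Structures Algorithms} 56, 2020.
\bibitem{DX} S.~Donderwinkel and Z.~Xie. Universality for the directed configuration model: metric space convergence of the strongly connected components at criticality. arXiv:2105.11434.
\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem{FH} R.~Fitzner and R.~van der Hofstad. Non-backtracking random walk. \emph{J. Stat. Phys.} 150, 2013.
\bibitem{GS} C.~Goldschmidt and R.~Stephenson. The scaling limit of a critical random directed graph. arXiv:1905.05397.
\bibitem{HS} T.~Hara and G.~Slade. Mean-field critical behaviour for percolation in high dimensions. \emph{Comm. Math. Phys.} 128, 1990.
\bibitem{HN} R.~van der Hofstad and A.~Nachmias. Hypercube percolation. \emph{J. Eur. Math. Soc.} 19, 2017.
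\bibitem{HSl} R.~van der Hofstad and G.~Slade. Expansion in $n^{-1}$ for percolation critical values on the $n$-cube and $\mathbb Z^n$: the first three terms. \emph{Combin. Probab. Comput.} 15, 2006.
\bibitem{Karp} R.~M. Karp. The transitive closure of a random digraph. \emph{Random Structures Algorithms} 1, 1990.
\bibitem{Luc} T.~\L uczak. The phase transition in the evolution of random digraphs. \emph{J. Graph Theory} 14, 1990.
\bibitem{LS} T.~\L uczak and T.~G. Seierstad. The critical behavior of random digraphs. \emph{Random Structures Algorithms} 35, 2009.
\bibitem{ML} A.~Martin-L\"of. The final size of a nearly critical epidemic, and the first passage time of a Wiener process to a parabolic barrier. \emph{J. Appl. Probab.} 35, 1998.
\bibitem{Rob} R.~W. Robinson. Counting labeled acyclic digraphs. In \emph{New Directions in the Theory of Graphs}. Academic Press, 1973.
\bibitem{WL} Q.~Wang and M.~Li. Percolation transition of strongly connected clusters in finite dimensions and on complete graphs. arXiv:2605.16987.
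\bibitem{Xie} Z.~Xie. \emph{Scaling limits of critical directed graphs}. Doctoral thesis, University of Oxford, 2023.
\end{thebibliography}

\end{document}
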